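# Quasinormal frequencies of Kerr black holes in anti-de Sitter spacetimes: Three spacings in the overtone asymptotic behavior

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the high overtones of scalar, electromagnetic and gravitational perturbations of four-dimensional Kerr black holes in anti-de Sitter (AdS) spacetime, for every horizon size and every nonzero subextremal rotation. Without rotation, the quasinormal (QN) frequencies are known to have one asymptotic spacing, common to all fields and multipoles. We prove that rotation replaces it by three distinct spacings. Two of them belong to modes concentrated at the equator and at the poles, and are independent of the field and of the angular numbers. The third occurs only for the electromagnetic field and is produced by tunneling between the poles. We give all these frequencies explicitly, with their logarithmic terms and offsets, up to an error that vanishes at high overtone number. We also show that the list is complete for modes of low angular momentum, away from the real and imaginary frequency axes.

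## 1 Introduction

A perturbed black hole relaxes through its quasinormal modes (QNMs). The lowest ones govern the late signal. The high overtones probe the geometry continued behind the horizon, and they often obey simple laws.

In asymptotically flat spacetimes these laws were derived by monodromy and complex WKB methods [1]. For Kerr black holes, Keshet and Hod [2] treated the modes with prolate angular eigenvalues, and Keshet and Ben-Meir [3] found a second, oblate sector. Recent work gives higher order corrections [4] and relates the two sectors to equatorial and axial null rays with complex turning points [5]. We borrow this division into two sectors. For Kerr-de Sitter black holes, rigorous asymptotics are known at bounded damping [6].

In asymptotically AdS spacetimes the QN frequencies give the relaxation rates of the dual thermal state [7]. Cardoso, Konoplya and Lemos [8] found numerically that the high overtones of Schwarzschild-AdS are evenly spaced. The spacing depended neither on the field nor on the multipole number $l$, and they conjectured this for all horizon radii. The spacing was then derived analytically, also for charged and higher dimensional static holes [9]. Corrections to it were computed in [10], and it was related to geodesics bouncing off the singularity in [11]. For Kerr-AdS there are numerical studies [12,13], mode stability theorems [14], and a construction of long-lived modes of large angular momentum [15]. We know of no derivation of its overtone asymptotics.

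Here we derive these asymptotics for all three fields, with no expansion in the rotation or in the size of the hole. The modes are still evenly spaced, but the universality found in [8] does not survive rotation. The spacing depends on where the mode is concentrated on the sphere, and the electromagnetic field has a spacing that the other two fields lack.

## 2 Equations and Method

We set the AdS radius to one. The metric is

$$ds^2=\frac{\Delta}{\varrho^2}\Big(dt-\frac{a\sin^2\vartheta}{\Xi}d\phi\Big)^2-\frac{\varrho^2dr^2}{\Delta}-\frac{\varrho^2d\vartheta^2}{\Delta_\vartheta}-\frac{\Delta_\vartheta\sin^2\vartheta}{\varrho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2,\tag{1}$$

where $x=\cos\vartheta$, $\varrho^2=r^2+a^2x^2$, $\Delta_\vartheta=1-a^2x^2$, $\Xi=1-a^2$ and $\Delta=(r^2+a^2)(1+r^2)-2Mr$. We assume only that $0<a<1$ and that $\Delta$ has two positive zeros $r_-<r_+$.

Consider a field of spin $s=0,1,2$, proportional to $e^{-i\omega t+im\phi}$. Put $K=\omega(r^2+a^2)-am\Xi$ and $D=(1-x^2)(1-a^2x^2)$. For $\sigma=\pm s$, let $Y_\sigma$ be $\Delta^{\sigma/2}$ times the usual radial function. The Teukolsky equations [13,14,16] then read

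$$(\Delta Y_\sigma')'+\Big[\frac{(K-i\sigma\Delta'/2)^2}{\Delta}+4i\sigma\omega r-\mu^2r^2-\lambda\Big]Y_\sigma=0,\tag{2}$$

$$\mathcal A(\omega)S\equiv-(DS')'+\Big[\frac{\big(a\omega(1-x^2)-m\Xi+sD'/2\big)^2}{D}+4sa\omega x+\mu^2a^2x^2\Big]S=\lambda S.\tag{3}$$

For $s=1,2$ one has $\mu^2=-2(2s^2+1)$. For $s=0$ we allow any squared mass $\mu^2>-9/4$ and put $\nu=\sqrt{9/4+\mu^2}$.

The function $S$ must be regular, $S\sim(1\mp x)^{|m\pm s|/2}$ at $x=\pm1$. At the horizon the wave is ingoing, $Y_\sigma\sim(r-r_+)^{-iK(r_+)/\Delta'(r_+)-\sigma/2}$. At infinity the scalar obeys the Dirichlet condition $Y_0\sim r^{-3/2-\nu}$. For $s=1,2$ one has $Y_{\pm s}=A_\pm/r+B_\pm/r^2+\dots$. Reflection at the boundary means that the two functions can be normalized so that $A_+=A_-$ and $B_+=-B_-$, that is,

$$A_+B_-+A_-B_+=0.\tag{4}$$

For $s=2$ this is the condition that fixes the conformal boundary metric [14]. For $s=1$ it is the pair of vanishing flux conditions of [13], as Eq. (19) below shows.

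The spectrum is invariant under $(\omega,m)\to(-\bar\omega,-m)$, so we take ${\rm Re}\,\omega>0$. With rotation, $l$ is not a good label at large complex $\omega$. We therefore fix $m$ and define the *overtone regime* by $|\omega|\to\infty$ with

$$\omega=|\omega|e^{-i\theta},\qquad\delta\le\theta\le\frac\pi2-\delta,\qquad\langle S,\mathcal A(0)S\rangle\le C|\omega|\,\|S\|^2.\tag{5}$$

Here $\delta>0$ is arbitrarily small, $C$ is arbitrarily large, and the norm is that of $L^2(-1,1)$. At $a=0$ the last condition says $l(l+1)-s^2\le C|\omega|$, so it includes every fixed $l$. All estimates below are uniform in $\theta$. The method has four steps.

**(i) Angular eigenvalues -** Appendix A shows that (5) allows exactly two kinds of eigenvalue. The *equatorial* ones are simple, and

$$\lambda=a^2\omega^2+\big[i(2j+1)a\sqrt\Xi-2am\Xi\big]\omega+o(\omega),\qquad j=0,1,\dots\tag{6}$$

The *polar* ones are labeled by an integer $k$:

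$$\lambda=4aq\,\omega+O(1),\qquad q=k+\tfrac12,\qquad k\ge\max(-s,-m).\tag{7}$$

For $k\ge s$ there are two such eigenvalues, counted with multiplicity, and we call them *paired*. For $k<s$ there is one, concentrated at $x=-1$, and we call it *unpaired*.

**(ii) Complex lengths -** Write $\lambda=b\omega^2+\lambda_1\omega$, with $b=a^2$ in case (6) and $b=0$ in case (7). Define

$$U=\frac{\Delta}{(r^2+a^2)^2},\qquad P=(r^2+a^2)^2-b\Delta,\qquad v=\frac{\sqrt P}{\Delta},\qquad z=-\int_r^\infty v\,dr,$$

where $\sqrt P=(r^2+a^2)\sqrt{1-bU}$ with the principal root. For $b=a^2$, the polynomial $P$ has exactly one zero $r_e$ in the open fourth quadrant. Set

$$L_e=\int_{r_e}^\infty\frac{\sqrt P}{\Delta}dr,\qquad L_p=\int_{-ia}^\infty\frac{r^2+a^2}{\Delta}dr,\qquad L_t=L_p+i\alpha,\quad\alpha={\rm artanh}\,a,\tag{8}$$

$$I_0=a\sqrt\Xi\int_{r_e}^\infty\frac{dr}{\sqrt P},\qquad I_1=a\Xi\int_{r_e}^\infty\Big(\frac{r^2+a^2}{\Delta}-1\Big)\frac{dr}{\sqrt P},\qquad J=a\Xi\int_{-ia}^\infty\frac{dr}{\Delta}.$$

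In these integrals $P$ has $b=a^2$, and the paths lie in the fourth quadrant, off the cut of the root. Appendix B shows that the three lengths have positive real part and that

$$0<{\rm Im}\,L_e<{\rm Im}\,L_p<{\rm Im}\,L_t.\tag{9}$$

**(iii) Reflection at the turning point -** The function $\psi=\sqrt\Delta\,Y_\sigma$ obeys $\psi''+Q\psi=0$ with $Q=\omega^2v^2+2\omega v\eta'+Q_0$. Here $Q_0$ is independent of $\omega$ and $\lambda$, and

$$\eta'=-\frac1{\sqrt{1-bU}}\Big[\frac{am\Xi}{\Delta}+\frac{\lambda_1}{2(r^2+a^2)}+\frac{i\sigma U'}{2U}\Big],\qquad\eta(\infty)=0.\tag{10}$$

Put $\Phi=\omega z+\eta$, $p=\Phi'$ and $E_\pm=p^{-1/2}e^{\pm i\Phi}$. Let $\psi_{\rm in}$ and $\psi_{\rm out}$ be the Frobenius solutions asymptotic to $E_-$ and $E_+$ at $r_+$. They are holomorphic in $\omega$ and $\lambda$.

Appendix C constructs a third solution $u$ such that, at fixed $X=-\omega z$,

$$(\omega v)^{1/2}u\to H_+(X),\qquad(\omega v)^{1/2}\psi_{\rm out}\to H_-(X).\tag{11}$$

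For $s=0$, $H_\pm\sim e^{\pm iX}$ are the Hankel solutions of $H''+[1-(\nu^2-\frac14)/X^2]H=0$. For $s\neq0$, $H_\pm=e^{\pm iX}$ and the convergence extends to $X=0$. Up to a constant factor $1+o(1)$,

$$\psi_{\rm in}=u+\rho_\sigma\psi_{\rm out}.$$

The reflection coefficient is given, with relative error $o(1)$, by

$$\rho_\sigma=-i\Big(\frac{1-\sqrt\Xi}{1+\sqrt\Xi}\Big)^{\sigma}e^{2i[\omega L_e-mI_1-i(j+1/2)I_0]}\qquad\text{(equatorial)},\tag{12}$$

$$\rho_\sigma=-\frac{i\sqrt{2\pi}}{(k-\sigma)!}\Big(\frac a\omega\Big)^{\sigma}\Big(\frac{8a^2\omega}{M}\Big)^qe^{-i\pi q/2}\,e^{2i(\omega L_p-mJ)}\qquad\text{(polar, }k\ge\sigma).\tag{13}$$

**(iv) Location of the zeros -** The condition at infinity has the form $F(\omega,\lambda(\omega))=0$, with $F$ holomorphic. For paired eigenvalues we multiply the two functions $F$, which gives a holomorphic function of $\omega$. The multiplicity of a QN frequency means the order of the zero.

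In each case we shall find the form $(1-\Lambda)^d+o(1+|\Lambda|^d)$, with $\Lambda=c\,\omega^\gamma e^{2i\omega L}$ and $c\neq0$. At large zeros $\Lambda\to1$. Conversely, Rouché's theorem on small discs around the roots of $\Lambda=1$ gives exactly $d$ zeros for each large $n$, at

$$\omega_nL=\pi n+\frac i2\log\big[c\,(\pi n/L)^\gamma\big]+o(1).\tag{14}$$

We call this sequence a *tower* of multiplicity $d$. Its spacing $\omega_{n+1}-\omega_n$ tends to $\pi/L$.

## 3 Results

The result is the following.

*Fix $M$, $a$, $m$ and the field. Every tower in Table 1 consists, for all large $n$, of QN frequencies that satisfy (5) for some $C$ and $\delta$. Conversely, for any $C$ and $\delta$, all sufficiently large QN frequencies satisfying (5) lie on finitely many of these towers. The three spacings are distinct.*

Table 1: The overtone towers. For $s=1,2$, each of the first three rows stands for two polarizations, labeled $\nu=\pm\frac12$.

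| Family | Spin | Angular label | Spacing | Multiplicity | Equation |
|---|---|---|---|---|---|
| Equatorial | 0, 1, 2 | $j\ge0$ | $\pi/L_e$ | 1 | (15) |
| Paired polar | 0, 1, 2 | $k\ge\max(s,-m)$ | $\pi/L_p$ | 2 | (16) |
| Unpaired polar | 1 | $\max(-1,-m)\le k\le0$ | $\pi/L_t$ | 1 | (22) |
| Unpaired polar | 2 | $\max(-2,-m)\le k\le1$ | $\pi/L_p$ | 2 | (25) |

The last assertion is (9). For the other two, it suffices by (6) and (7) to find all large zeros on each angular branch. We do so field by field.

### 3.1 Scalar quasinormal frequencies

In the variable $X$, the radial equation tends to the Bessel equation in (11), with fixed exponents at $X=0$. The Dirichlet solution, suitably normalized, therefore tends to $\sqrt XJ_\nu(X)\propto H_++ie^{i\pi\nu}H_-$. Its Wronskian with $\psi_{\rm in}$ is proportional to

$$F=1+ie^{-i\pi\nu}\rho_0+o(1+|\rho_0|).$$

**(i) Equatorial modes -** Equations (12) and (14) give

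$$\omega_nL_e=\pi\Big(n+\frac{\nu+1}2\Big)+mI_1+i\Big(j+\frac12\Big)I_0+o(1).\tag{15}$$

**(ii) Polar modes -** All scalar polar eigenvalues are paired. Equations (13) and (14) give the case $s=0$ of

$$\omega_nL_p=\pi\Big(n+\frac{\nu+1}2+\frac q4\Big)+mJ+\frac{iq}2\log\frac{8\pi a^2n}{ML_p}-\frac i4\log\frac{(k-s)!\,(k+s)!}{2\pi}+o(1).\tag{16}$$

### 3.2 Electromagnetic quasinormal frequencies

Items (i) and (ii) of this subsection apply to both $s=1$ and $s=2$. The function $\Psi_\sigma=v^{1/2}\psi$ is a constant times $rY_\sigma(1+O(r^{-2}))$. Hence (4) says that $\partial_z(\Psi_s\Psi_{-s})=0$ at $z=0$.

Let $g^{\rm in}_\sigma$ and $g^{\rm out}_\sigma$ be the logarithmic $z$-derivatives of $v^{1/2}u$ and $v^{1/2}\psi_{\rm out}$, and put $c_\sigma=g^{\rm out}_\sigma(0)+g^{\rm in}_{-\sigma}(0)$. By (11), $c_\sigma=o(\omega)$ and

$$F=1-\rho_s\rho_{-s}-\frac{c_s\rho_s+c_{-s}\rho_{-s}}{2i\omega},\tag{17}$$

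where each term carries a factor $1+o(1)$. On polar branches, Appendix C gives the finer estimate

$$c_\sigma=-\frac{(\sigma+1)(2\sigma+1)M}{\omega^2}+O(\omega^{-3}).\tag{18}$$

**(i) Equatorial modes -** By (12), $\rho_s$ and $\rho_{-s}$ are comparable, so the last term of (17) is $o(1+|\rho_s\rho_{-s}|)$. The condition $\rho_s\rho_{-s}=1$ gives (15) with $\nu=\pm\frac12$.

**(ii) Paired polar modes -** By (13), $|\rho_{\pm s}|\le C|\omega|^s|\rho_s\rho_{-s}|^{1/2}$. By (18), the last term of (17) is again negligible. The condition $\rho_s\rho_{-s}=1$ gives (16) with $\nu=\pm\frac12$.

**(iii) Unpaired polar modes -** Let $s=1$. Put $\mathcal D=\partial_r-iK/\Delta$, $\mathcal D^\dagger=\partial_r+iK/\Delta$ and $\hat\lambda=\lambda+1+a^2$. The equation with $\sigma=-1$ is $\Delta\mathcal D^\dagger\mathcal D\psi=(\hat\lambda+2i\omega r)\psi$. The Teukolsky-Starobinsky transformation

$$\psi\mapsto\Delta\mathcal D^2\psi=(\hat\lambda+2i\omega r)\psi-2iK\mathcal D\psi$$

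maps its ingoing solution to a nonzero ingoing solution with $\sigma=+1$.

At infinity $\psi=A_-r+B_-+\frac12(\hat\lambda-\omega^2)A_-/r+\dots$. The image therefore has

$$A_+=(\hat\lambda-2\omega^2)A_-+2i\omega B_-,\qquad B_+=(\hat\lambda-2\omega^2)B_-+2i\big[\omega(\hat\lambda-\omega^2)-K(0)\big]A_-,$$

and

$$2i\omega(A_+B_-+A_-B_+)=A_+^2-\mathcal BA_-^2,\qquad\mathcal B=\hat\lambda^2-4\omega K(0).\tag{19}$$

The two factors $A_+=\pm\sqrt{\mathcal B}A_-$ are the Robin conditions of [13].

Let $\hat\lambda_0$ be the root of $\mathcal B=0$ near $4aq\omega$. For $\hat\lambda=\hat\lambda_0$, substitution shows that the outgoing solution is exactly

$$\psi_{\rm out}\propto\Big(r-\frac{\hat\lambda_0}{2i\omega}\Big)\exp\Big(i\int\frac K\Delta dr\Big),\tag{20}$$

and that it has $A_+=0$. The true eigenvalue is exponentially close to this root. Appendix D gives

$$\sqrt{\mathcal B}=\frac{\Xi}{(m+k)!}\Big(\frac{4a\omega}{\Xi}\Big)^{m+2k+2}e^{-2(\omega+ma)\alpha}\,(1+o(1)).\tag{21}$$

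The ratio $A_+/A_-$ of $\psi_{\rm out}$ is holomorphic in $\hat\lambda$. By (11) it is $O(\omega^2)$ for $|\hat\lambda-\hat\lambda_0|\le|\omega|$. Since it vanishes at the center, Cauchy's estimate makes it $O(\mathcal B)$ at the true eigenvalue. For $u$, (11) gives $A_+/A_-=-4\omega^2(1+o(1))$.

Inserting $u+\rho_{-1}\psi_{\rm out}$ in (19) now yields

$$F=1-\Lambda+o(1+|\Lambda|),\qquad\Lambda=\frac{\mathcal B\rho_{-1}^2}{16\omega^4}.$$

The exponential in (21) changes the length from $L_p$ to $L_t$. From (13), with $\nu=\pm\frac12$,

$$\begin{aligned}\omega_nL_t={}&\pi\Big(n+\frac{\nu+1}2+\frac q4\Big)+m(J-ia\alpha)+\frac{iq}2\log\frac{8\pi a^2n}{ML_t}\\&+\frac{i(m+2q)}2\log\frac{4\pi an}{\Xi L_t}-\frac i2\log\frac{(m+k)!}{\sqrt{2\pi}}+o(1).\end{aligned}\tag{22}$$

### 3.3 Gravitational quasinormal frequencies

**(i) Equatorial and paired polar modes -** As shown above, these are given by (15) and (16), with $s=2$ and $\nu=\pm\frac12$.

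**(ii) Unpaired polar modes -** We use the Teukolsky-Starobinsky identities [14,16] in the following form. Acting on $\Delta Y_\sigma$, the operator $\mathcal T=\Delta^2\mathcal D^4$ maps solutions with $\sigma=-2$ to solutions with $\sigma=2$, and $\mathcal T^\dagger=\Delta^2\mathcal D^{\dagger4}$ maps them back. On solutions,

$$\mathcal T^\dagger\mathcal T=\mathcal B+144M^2\omega^2.\tag{23}$$

Now $\mathcal B$ denotes the spin two angular constant. It is the value of the composition of the two angular operators, which are obtained by setting $M=0$ and $r=iax$, and which preserve regularity at the poles. Appendix D shows that on unpaired branches $\mathcal B=O(\omega^{-N})$ for every $N$.

For $b=0$, (10) gives $E_\pm\propto U^{\pm\sigma/2}$. At a fixed regular point, $\mathcal T$ acts on $E_-$, and $\mathcal T^\dagger$ on $E_+$, as multiplication by $16\omega^4U^{-2}(1+O(1/\omega))$. So we may take the image of $u$ under $\mathcal T/16\omega^4$ as the solution $u$ for $\sigma=2$, since it has the Cauchy data required in Appendix C. Likewise $\mathcal T^\dagger$ sends $\psi_{\rm out}$ to $16\omega^4(1+o(1))\psi_{\rm out}$.

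Both operators have rational coefficients, so they preserve the monodromy at $r_+$. They therefore map ingoing solutions to ingoing ones and outgoing to outgoing. Applying $\mathcal T$ to $u+\rho_{-2}\psi_{\rm out}$ and using (23), we get

$$\rho_2=\frac{144M^2\omega^2}{(2\omega)^8}\,\rho_{-2}\,(1+o(1)).\tag{24}$$

Put $\Lambda=3iM\rho_{-2}/4\omega^3$. By (24), $-\rho_2\rho_{-2}=\Lambda^2(1+o(1))$. By (18), the last term of (17) contributes $-2\Lambda(1+o(1))$. Thus $F=(1-\Lambda)^2+o(1+|\Lambda|^2)$, and (13) gives

$$\omega_nL_p=\pi\Big(n+\frac q4\Big)+mJ+\frac{i(q-1)}2\log\frac{8\pi a^2n}{ML_p}-\frac i2\log\frac{(k+2)!}{6\sqrt{2\pi}}+o(1).\tag{25}$$

This completes Table 1.

## 4 Discussion of the results

### 4.1 What remains of the universal spacing?

Let $a\to0$ at fixed $M$. Both turning points tend to $r=0$. By dominated convergence, all three lengths tend to

$$L_0=\int_0^\infty\frac{dr}{r^2+1-2M/r},$$

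with the path below $r_+$. So the three spacings merge into the static spacing $\pi/L_0$ of [9]. For a large static hole, integration along $\arg r=-\pi/3$ gives

$$\frac{\pi}{L_0}\simeq\frac{3\sqrt3}{2}e^{-i\pi/3}r_+\simeq(1.299-2.25i)\,r_+,$$

which is the value found in [8].

The asymptotic isospectrality of scalar and gravitational perturbations, shown in [8] for large static holes, has an equatorial counterpart for every size and rotation. The massless scalar has $\nu=\frac32$, and in (15) this differs from $\nu=-\frac12$ only by a shift of $n$. For the polar modes, the factorials in (16) separate the offsets of the three fields.

The third spacing has a simple origin. On an unpaired branch, the product $\rho_s\rho_{-s}$ is proportional to the radial Teukolsky-Starobinsky constant. For the Maxwell field this constant is the square of an amplitude for tunneling between the poles, with exponent $\omega\int_{-1}^1a\,dx/(1-a^2x^2)=2\omega\alpha$. An exponent linear in $\omega$ changes the spacing. For gravity, the term $144M^2\omega^2$ in (23) dominates the tunneling term, and the spacing stays $\pi/L_p$.

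### 4.2 Future Directions

Our error terms are not uniform as $a\to0$, nor in $m$, $j$ and $k$. In particular, we have not determined which static mode $(l,n)$ flows into which tower, so $n$ is fixed only up to a shift. We also make no statement about modes outside (5). These include long-lived modes such as those of [15], and any modes whose direction approaches the imaginary axis. A treatment uniform in $a\omega$ would describe how the single static spacing splits as $n$ grows.

## 5 Conclusion

For every subextremal rotating Kerr-AdS black hole, we have shown that in the overtone regime: (i) the QN frequencies form the asymptotically evenly spaced towers (15), (16), (22) and (25), and no others; (ii) there are two distinct spacings, $\pi/L_e$ and $\pi/L_p$, common to all three fields and independent of the angular numbers and of the scalar mass; (iii) the electromagnetic field alone has a third spacing, $\pi/(L_p+i\,{\rm artanh}\,a)$; (iv) all three spacings reduce to the Schwarzschild-AdS one as $a\to0$.

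## Appendix A: Angular Eigenvalues

The flat space analogues of (6) and (7) are the prolate and oblate expansions [17,18]. Put $h=1/|\omega|$ and write $\mathcal A=\mathcal A_0+a^2\omega^2W+\omega V+\mu^2a^2x^2$, where

$$\mathcal A_0=-\partial_xD\partial_x+\frac{(m\Xi-sD'/2)^2}{D},\qquad W=\frac{1-x^2}{1-a^2x^2}.$$

The function $V$ is smooth, with $V(0)=-2am\Xi$ and $V(\pm1)=-2a(m\mp s)$. Let $\mathfrak a\ge0$ be the quadratic form of $\mathcal A_0$.

**(i) Only two families occur -** Assume (5), with $\|S\|=1$. Then $\lambda=a^2\omega^2W_0+O(\omega)$, where $W_0=\int W|S|^2\in(0,1)$. We claim that $d^2\equiv W_0(1-W_0)=O(h)$.

Suppose instead that $d^2/h\to\infty$ along a sequence. Put $t=(W-W_0)/(d\sqrt h)$ and $\varphi=\max(-1,\min(t,1))$. Since $DW'^2\asymp W(1-W)$, on the two intervals $|t|\le1$ we have $D\asymp W_0$ and $Dt'^2\asymp1/h$.

Multiply (3) by $\varphi\bar S$, integrate, and take the imaginary part. As $|{\rm Im}\,\omega^2|\asymp h^{-2}$, this gives $\int t\varphi|S|^2\le C\sqrt h/d\to0$. So for every $\epsilon>0$ the mass of $S$ concentrates in $|t|\le\epsilon$. But $\int_{|t|\le1}|\partial_tS|^2dx\le Ch\,\mathfrak a[S]\le C$, and the Sobolev inequality bounds that mass by $C\epsilon$. This is a contradiction.

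Hence $\lambda=b\omega^2+O(\omega)$ with $b=0$ or $b=a^2$.

**(ii) The eigenvalues in each family -** Let $B_h=h(\mathcal A-b\omega^2)$. Take $\theta'=\theta$ for $b=0$ and $\theta'=\theta-\pi/2$ for $b=a^2$. Then

$$\|f\|_h^2\equiv h\,\mathfrak a[f]+h^{-1}\!\int|a^2W-b||f|^2+\|f\|^2\le C\,{\rm Re}\,e^{i\theta'}\langle f,B_hf\rangle+C'\|f\|^2.\tag{26}$$

In particular, every eigenfunction with $\lambda-b\omega^2=O(\omega)$ satisfies (5).

The zeros of $a^2W-b$ are the equator for $b=a^2$ and the poles for $b=0$. Near them, with $1\mp x=\Xi y^2/2$ at the poles, the leading parts of $\mathcal A-b\omega^2$ are

$$-\partial_x^2-a^2\Xi\omega^2x^2-2am\Xi\omega,\qquad-\partial_y^2-\frac1y\partial_y+\frac{(m\pm s)^2}{y^2}+a^2\omega^2y^2-2a(m\mp s)\omega.$$

These rotated oscillators have compact resolvent. Their eigenvalues are simple and equal, respectively, to

$$i(2j+1)a\sqrt\Xi\,\omega-2am\Xi\omega,\qquad2a\omega\,(2j+1+|m\pm s|-m\pm s),\qquad j\ge0.$$

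Dilate $x$, or $y$ in each hemisphere, by $h^{-1/2}$, and pass to a sequence on which $\theta$ converges. By (26), a sequence with $f$ and $B_hf$ bounded is precompact in $L^2$ after dilation. Its limits solve the oscillator equations in weak form. So the dilated resolvents, at a point where (26) gives invertibility, map weakly convergent sequences to strongly convergent ones, with the limit given by the oscillator resolvent. They therefore converge in norm.

Bounded eigenvalues and their spectral projections then converge, with multiplicity. This gives (6) and (7) with error $o(\omega)$. The pole $x=1$ contributes $k\ge\max(s,-m)$, and the pole $x=-1$ contributes $k\ge\max(-s,-m)$.

Finally, Taylor expansion at the poles shows that a cut-off oscillator eigenfunction obeys $\|(\mathcal A-4aq\omega)f\|\le C\|f\|$. The projections of these one or two functions form a uniformly independent basis of the spectral subspace. So $\mathcal A-4aq\omega$ is $O(1)$ on that subspace, which gives the error in (7).

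## Appendix B: Paths in the Complex Plane

Let $r_b$ stand for $r_e$ or $-ia$, let $L$ be the corresponding length, and put $w=z+L$, so that $w(r_b)=0$. We prove (9) and the following two facts, with one continuous determination of $\arg w$.

(a) The ray $\arg w=3\pi/2-\delta/2$ is the image of a path from $r_b$ that spirals into $r_+$ through regular points.

(b) There is a path $\Gamma$ of regular points that leaves $r_b$ in the direction $\arg w=0$ and reaches $r=\infty$ along the negative imaginary axis. Along it, ${\rm Im}(\omega z)$ first decreases and then increases.

We shall use one observation repeatedly. For $t\ge0$ the equation $tU^2+bU-1=0$ has no nonreal roots, so $\sqrt{1-bU}/U$ is never real for nonreal $U$. By continuity from small $U$,

$${\rm Im}\,U>0\quad\Longrightarrow\quad{\rm Im}\big(\sqrt{1-bU}/U\big)<0.\tag{27}$$

At $r=-iy$, with $y>0$, one has ${\rm Im}\,\Delta=2My>0$. By (27), ${\rm Re}\,z$ has negative $y$-derivative for $y<a$ and positive $y$-derivative for $y>a$.

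**(i) The cut -** Put $r=a\cot(\xi/2)$, with $\xi=\xi_1+i\xi_2$. The fourth quadrant becomes $0<\xi_1<\pi$, $\xi_2>0$, and $\xi_1=0$ is the half-line $y>a$. Let $\beta=a\Xi/M$. Since $2Mr_+>r_+^2+a^2$, we have $M>a$ and so $\beta<1$. Then

$$U=1+\frac M{2a^3}(1-\cos\xi)(\beta-\sin\xi),\qquad dz=-\frac{\sqrt{1-bU}}{2aU}\,d\xi,\tag{28}$$

$${\rm Im}\,U=\frac M{2a^3}\,g\sinh\xi_2,\qquad g=\beta\sin\xi_1-\cos\xi_1+\cos2\xi_1\cosh\xi_2.$$

For $0<\xi_1<\pi/4$ we have $\partial_{\xi_1}^2g+g<0$, so $g/\cos\xi_1$ is strictly concave in $\tan\xi_1$. It is positive for small $\xi_1>0$ and negative at $\pi/4$. Hence it has exactly one zero there, which is simple, for each $\xi_2\ge0$.

These zeros form an arc $\mathcal C$, a graph over $\xi_2$, running from the real axis to $-ia$. Its real endpoint lies beyond $r_+$, because $U$ increases from $1$ along the real $\xi$ axis up to that point. On $\mathcal C$ the function $U$ is real, has no critical point for $\xi_2>0$, and tends to $+\infty$. So it increases. In the region $\mathcal V$ between $\xi_1=0$ and $\mathcal C$ we have ${\rm Im}\,U>0$.

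For $0<b\le a^2$, the polynomial $P=(r^2+a^2)[(1-b)r^2+a^2-b]+2Mbr$ is positive for $r>0$. It therefore has a simple zero on $\mathcal C$. Its four zeros sum to zero, so it has no other zero in the quadrant. For $b=a^2$, the cut $bU\ge1$ is thus exactly the part of $\mathcal C$ between $r_e$ and $-ia$.

Integrating (28) along the uncut part of $\mathcal C$ gives

$${\rm Im}\,L=\int\frac{\sqrt{1-bU}}{2aU}\,d\xi_2.$$

The integrand is positive. For $b=a^2$ both the integrand and the range are smaller than for $b=0$. This proves (9).

**(ii) The spiral -** Let $\mathcal H$ be the right half-plane with the cut, its mirror image and $(0,r_-]$ removed. Put $Z=e^{2\kappa z}$, with $2\kappa=\Delta'(r_+)/(r_+^2+a^2)$. This function is holomorphic on $\mathcal H$, vanishes at $r_+$, and has $Z'\ne0$. Take the largest disc $|Z|<Z_0$ on which its inverse continues with values in $\mathcal H$, and call the image $G$. Following the real axis shows that $Z_0\le1$.

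By maximality, $\bar G$ contains a boundary point $r_0$ of $\mathcal H$. It is not $r_-$, where $Z$ is infinite. Continuing the inverse shows that $G$ contains a whole local half-plane ${\rm Re}\,z<{\rm Re}\,z(r_0)$ at $r_0$. This excludes the following points.

- Points of $(0,r_-)$, of the cuts and of the imaginary axis where $v\ne0$. There ${\rm Re}\,z$ has nonzero derivative along the boundary, by (27) and (28), so the half-plane would cross it. For $b=a^2$ this includes $\pm ia$, where $v^2=-b/\Delta$ is not real.
- The point $0$, where the corners of $\mathcal H$ have angle $\pi/2$ or $3\pi/4$ in the variable $z$.
- The point $\infty$, because ${\rm Re}\,z<0$ on the imaginary axis near it.

Only $r_b$ and its mirror image remain. Hence $Z_0=e^{-2\kappa{\rm Re}L}<1$, so ${\rm Re}\,L>0$, and the half-plane ${\rm Re}\,w<0$ covers $G\setminus\{r_+\}$.

It remains to fix the angle. By (28), the uncut part of $\mathcal C$ leaves $r_b$ at an angle $\arg w=\varphi_0\in(0,\pi)$. For $b=a^2$, $\arg w$ ranges in $\mathcal H$ over $(\varphi_0-3\pi/2,\varphi_0+3\pi/2)$, and $\mathcal V$ occupies the lower half of this range. For $b=0$ we have $w\simeq-(r+ia)^2/2M$, and the range is $(0,2\pi)$. In both cases the only half-plane ${\rm Re}\,w<0$ that fits is $\pi/2<\arg w<3\pi/2$. This proves (a).

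**(iii) The path to infinity -** For $b=a^2$, first follow the curve $w>0$ from $r_e$. It enters $\mathcal V$, and by (27) and (28) $\xi_2$ decreases along it. It cannot leave through the uncut part of $\mathcal C$, where its direction points into $\mathcal V$. It cannot reach the real axis, which is itself a curve of the same flow. The flow has no zero in the compact region left to it. By the Poincaré-Bendixson theorem it reaches the imaginary axis at some $y>a$.

From there, or from $-ia$ if $b=0$, let $\Gamma$ follow the imaginary axis downward. On the axis,

$$\arg dz=\frac\pi2-\arg\Delta+\frac12\arg P\in\Big(-\frac\pi2,\frac\pi2\Big),$$

with $\arg\Delta\in(0,\pi)$ and $\arg P\in(-\pi,0]$. For $a<y\le1$ we have ${\rm Re}\,\Delta\le0$, so $\arg dz\le0$. For $y\ge1$ the functions

$$\cot\arg\Delta=\frac{(y^2-a^2)(y^2-1)}{2My},\qquad\cot(-\arg P)=\frac{(y^2-a^2)[(1-b)y^2-a^2+b]}{2Mby}$$

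are increasing; for $b=0$ one has simply $\arg P=0$. So $\arg dz$ increases to $\pi/2$. Since $d\,{\rm Im}(\omega z)$ has the sign of $\sin(\arg dz-\theta)$, it changes sign exactly once. This proves (b). The point $r_m$ where ${\rm Im}(\omega z)$ is least stays in a compact set of regular points as $\theta$ varies.

## Appendix C: The Reflection Coefficient

**(i) WKB estimates -** We use the standard error analysis [19], with $\lambda_1$ in a bounded set. Put $R=Q-p^2+p^{1/2}(p^{-1/2})''$ and $\zeta=\omega w$. For any solution $\psi$, the ratio $f=\psi/E_-$ obeys

$$f(r)=f_0(r)+\int_{r_0}^r\frac{1-e^{2i[\Phi(r)-\Phi(t)]}}{2ip(t)}R(t)f(t)\,dt,\tag{29}$$

where $f_0E_-$ is the combination of $E_\pm$ with the Cauchy data of $\psi$ at $r_0$.

Traverse our paths in the direction of increasing ${\rm Im}(\omega z)$. The exponential in (29) is then bounded. Indeed, $\eta$ has bounded variation except near $r_+$ and $-ia$. There $d\,{\rm Im}(\omega z)\ge c|\omega\,dz|$, which dominates $|d\eta|$ once $|\zeta|$ is large.

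Near $r_b$ we have $R/p=O(|\omega v|^{-1}|r-r_b|^{-2})$. Elsewhere on the paths $R/p=O(1/\omega)$. This holds also at $r_+$, because $E_\pm$ have the exact Frobenius exponents. If $f_0=1+O(1/\omega)$, Gronwall's inequality gives

$$f=1+O\big(|\omega|^{-1}+|\zeta|^{-1}+|X|^{-1}\big)\tag{30}$$

for large $|\zeta|$ and $|X|$. Differentiating (29) gives the same relative error for $\partial_z(v^{1/2}\psi)$. For $s\ne0$ one has $R=O(r^{-4})$, and the term $|X|^{-1}$ is absent.

We apply (30) three times.

- Starting at $r_+$ along the spiral (a), it holds for the recessive solution, which is $\psi_{\rm in}$.
- Starting at $r_+$ along the real axis, it holds for $\psi_{\rm out}$, with $E_+$ and $E_-$ exchanged.
- Let $u$ be a solution whose Cauchy data at $r_m$ agree with those of $E_-$ up to relative error $O(1/\omega)$. By (b), it holds for $u$ along both halves of $\Gamma$.

**(ii) Matching -** Near either end of $\Gamma$, the equation rescaled to $X$ or $\zeta$ converges locally uniformly to a model equation. By (30), the normalized solutions have bounded Cauchy data at a fixed rescaled point. Every subsequential limit solves the model and has the WKB asymptotics along the limiting ray. On that ray it is recessive, hence unique. So the normalized solutions converge.

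At infinity the rays are $\arg X=\pi/2-\theta$ for $u$ and $\arg X=-\theta$ for $\psi_{\rm out}$. This proves (11). Writing $[f,g]=fg'-f'g$, we get $[u,\psi_{\rm out}]=2i(1+o(1))$, while $[\psi_{\rm in},\psi_{\rm out}]=2i$ exactly. The decomposition of $\psi_{\rm in}$ in Section 2 follows, with $\rho_\sigma=[u,\psi_{\rm in}]/2i$.

We evaluate this Wronskian near $r_b$. At fixed $\zeta$ one has $e^{2i\Phi}=\Theta^{-1}\zeta^\gamma e^{2i\zeta}(1+o(1))$, with $\Theta$ and $\gamma$ given below. The limit of $u$ is recessive in $-\pi<\arg\zeta<0$, and that of $\psi_{\rm in}$ in $\pi<\arg\zeta<2\pi$. Both have the same WKB normalization. Their difference is a Stokes multiplier $\mathcal S$ times the solution recessive in $0<\arg\zeta<\pi$. Hence $\rho_\sigma=\Theta(\mathcal S+o(1))$.

For $b=a^2$ the turning point is simple. The model is Airy's equation, with $\gamma=0$ and $\mathcal S=-i$. Also $\Theta=e^{2i[\omega L_e-\eta(r_e)]}$. The spin term in (10) is the derivative of

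$$\frac{i\sigma}2\log\frac{1+\sqrt{1-bU}}{1-\sqrt{1-bU}}.$$

Inserting (6) in the other two terms gives (12).

For $b=0$, by (7) we may replace $\lambda_1/4a$ by $q$ at the cost of a factor $1+o(1)$. Then (10) integrates to

$$e^{2i\eta}=\Big(\frac{r+ia}{r-ia}\Big)^{2q}U^\sigma\exp\Big(2iam\Xi\int_r^\infty\frac{dr}\Delta\Big)\simeq\Big(\frac{Mw}{2a^2}\Big)^q\Big(\frac i{4aw}\Big)^\sigma e^{2imJ}.$$

Thus $\gamma=q-\sigma$ and $\Theta=(2a^2\omega/M)^q(4a/i\omega)^\sigma e^{2i(\omega L_p-mJ)}$.

The model is Weber's equation in $t=2(i\zeta)^{1/2}$, with index $\varkappa=-\gamma-\frac12$. Up to a common factor, $u$ and $\psi_{\rm in}$ tend to the parabolic cylinder functions $\mathsf D_\varkappa(t)$ and $e^{i\pi\varkappa}\mathsf D_\varkappa(-t)$. The connection formula [20]

$$\mathsf D_\varkappa(t)=e^{i\pi\varkappa}\mathsf D_\varkappa(-t)+\frac{\sqrt{2\pi}}{\Gamma(-\varkappa)}e^{i\pi(\varkappa+1)/2}\mathsf D_{-\varkappa-1}(-it)$$

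gives $\mathcal S=-i\sqrt{2\pi}\,(4e^{-i\pi/2})^\gamma/\Gamma(\gamma+\frac12)$. This is nonzero for $k\ge\sigma$, and (13) follows.

**(iii) The coefficient $c_\sigma$ -** Let $b=0$ and $s\ne0$. Then $\partial_z^2\Psi_\sigma+\mathcal Q_\sigma\Psi_\sigma=0$, where $\mathcal Q_\sigma=\omega^2+O(\omega)$ is analytic at $z=0$. The functions $g^{\rm out}_\sigma$ and $g^{\rm in}_\sigma$ solve $g'+g^2+\mathcal Q_\sigma=0$.

At $z=0$ they agree to all orders with their formal series in $1/\omega$. Indeed, the difference from a truncated series obeys a linear equation with source $O(\omega^{-N})$. By (30), its homogeneous solution decays exponentially along the last stretch of the path.

Equation (2) is invariant under $(r,\sigma,M)\to(-r,-\sigma,-M)$. So $\mathcal E(z)=\mathcal Q_\sigma(z)-\mathcal Q_{-\sigma}(-z)$ is twice the part of $\mathcal Q_\sigma$ that is odd in $M$. Expanding (2) at large $r$, where $1/r\simeq-z$ depends on $M$ only at order $z^4$, gives

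$$\mathcal E=4(2\sigma^2+1)Mz-12i\sigma M\omega z^2+O(|z|^2+|\omega||z|^3).$$

The formal series $c(z)=g^{\rm out}_\sigma(z)+g^{\rm in}_{-\sigma}(-z)$ obeys $c'+(2i\omega+O(1))c=-\mathcal E$. Iterating,

$$c(0)=\frac{\mathcal E'(0)}{(2i\omega)^2}-\frac{\mathcal E''(0)}{(2i\omega)^3}+O(\omega^{-3}),$$

which is (18).

## Appendix D: The Teukolsky-Starobinsky Constant on Unpaired Branches

For Kerr black holes at large real frequency, the smallness of this constant on unpaired branches is known [18].

**(i) Spin one -** Equation (3) is (2) with $M=0$, $r=iax$ and $\sigma=-s$. So at $\hat\lambda=\hat\lambda_0$, (20) gives the exact angular solution

$$S_0=\frac{x+x_0}{\sqrt D}\Big(\frac{1+x}{1-x}\Big)^{m/2}e^{-(\omega+ma)\,{\rm artanh}(ax)},\qquad x_0=\frac{\hat\lambda_0}{2a\omega}=2q\sqrt{1-2m\epsilon},$$

where $\epsilon=\Xi/2a\omega$. Since $m+k\ge0$, it is regular at $x=-1$ and singular at $x=1$. It has no zero in $(-1,1)$. The Green function at this value of $\lambda$ is therefore

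$$S_0(x)S_0(x')\int_{\max(x,x')}^1\frac{dx''}{DS_0^2}.$$

For $1+x$ and $1+x'$ in $[h,2h]$, the integral equals $N_+(1+o(1))$, where $N_+=\int_0^1dx/(DS_0^2)$ is exponentially large.

By Appendix A, the same Green function equals $S(x)S(x')/[(\hat\lambda-\hat\lambda_0)\int S^2]$, plus an operator of norm $O(h)$. After normalization and dilation, $S$ and the restriction of $S_0$ to $x<0$ tend to the same oscillator eigenfunction. Testing both expressions against $\bar S_0$ restricted to $h\le1+x\le2h$ gives

$$(\hat\lambda-\hat\lambda_0)^{-1}=N_+N_-(1+o(1)),\qquad N_-=\int_{-1}^0S_0^2\,dx.$$

The integrals $N_\pm$ are dominated by the endpoints $x=\pm1$. Put $1\mp x=\epsilon\tau$ and $\mathcal N=(\epsilon/2)^me^{2(\omega+ma)\alpha}$. For $k=0$,

$$N_-\simeq\frac{\mathcal N\epsilon^2}{2\Xi}\int_0^\infty\tau^{m-1}(\tau-m)^2e^{-\tau}d\tau=\frac{\mathcal N\epsilon^2m!}{2\Xi},\qquad N_+\simeq\frac{\mathcal N\epsilon\,m!}{4}.$$

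For $k=-1$, where $m\ge1$,

$$N_-\simeq\frac{2\mathcal N(m-1)!}{\Xi},\qquad N_+\simeq\frac{\mathcal N}\epsilon\int_0^\infty\frac{\tau^me^{-\tau}}{(\tau-m)^2}d\tau=-\frac{\mathcal N(m-1)!}\epsilon.$$

The last integral runs along $\arg\tau=-\theta$ and is evaluated by parts. Since $\mathcal B=(\hat\lambda-\hat\lambda_0)(8aq\omega+O(1))$, both cases give (21).

**(ii) Spin two -** On an unpaired branch, $4aq\omega$ is not an eigenvalue of the oscillator at $x=1$. The compactness argument of Appendix A then gives $\|f\|_h\le Ch\|(\mathcal A-\lambda)f\|$ for $f$ supported in $x\ge-\frac12$.

Apply this to $f=\chi S$, where $\|S\|=1$ and $\chi$ is a cutoff equal to one on $[0,1]$. We get $\|\chi S\|_h\le Ch^{1/2}\|\tilde\chi S\|_h$ for any cutoff $\tilde\chi$ equal to one on the support of $\chi$. Iterating with nested cutoffs gives $\|S\|_{L^2(0,1)}=O(h^N)$ for every $N$.

The regular solution of opposite spin weight is $S(-x)$. So the angular Teukolsky-Starobinsky operator sends $S(x)$ to $\beta_0S(-x)$, and by reflection symmetry $|\beta_0|^2=|\mathcal B|$. Test this identity against a normalized bump function supported in $h<1-x<2h$. By Appendix A, the bump can be chosen so that its pairing with $S(-x)$ is bounded away from zero. Moving the four derivatives onto the bump costs only a fixed power of $1/h$. Hence $\beta_0$, and so $\mathcal B$, is $O(h^N)$ for every $N$.
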